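\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\calS}{\mathcal S}
\newcommand{\calH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Decomposing graphs into large star-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the edges of every graph with large minimum degree $\delta$ and maximum degree $\Delta$ can be partitioned into spanning forests whose components are stars of size at least $\lfloor(1-o(1))\delta/(\Delta-\delta+\log\delta)\rfloor$, provided this number is positive. The bound is asymptotically best possible, and it settles a question of Alon and Wormald. With no restriction on $\Delta$, we show that the minimum degree which forces $k$ edge-disjoint spanning forests of stars of size at least $\ell$ is $(1+o(1))\,\ell\max\{k,\ell\}$ as $\ell\to\infty$.
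\end{abstract}

\section{Introduction}

For a family of graphs $\calH$, an \emph{$\calH$-packing} in a graph $G$ is a set of vertex-disjoint subgraphs, each isomorphic to a member of $\calH$. It is an \emph{$\calH$-factor} if it covers $V(G)$, and an \emph{$\calH$-decomposition} is a partition of $E(G)$ into $\calH$-factors. When $\calH$ consists of one graph, the minimum degree which forces a factor grows linearly with the order of $G$. It is well understood through the work of Hajnal and Szemer\'edi \cite{HS70} and of K\"uhn and Osthus \cite{KO}.

For stars, a constant minimum degree is enough. The \emph{size} of a star is its number of leaves, and $\calS_\ell$ is the family of stars of size at least $\ell$. Alon and Wormald \cite{AW} proved that minimum degree $d$ forces an $\calS_\ell$-factor with $\ell=\Omega((d/\log d)^{1/3})$. Nenadov \cite{N} raised this to $(1-o(1))\sqrt d$ and showed that no more is possible. For $d$-regular graphs the right order is $d/\log d$ \cite{AW}.

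Alon and Wormald also asked whether every graph of minimum degree $d$ can be partitioned into spanning forests whose components have size tending to infinity with $d$. The question is restated for $\calS_\ell$-decompositions in \cite{N}. Some bound on the irregularity is needed: if we join a new vertex to $d$ vertices of a huge clique, there is room for at most $d$ forests, and they cannot cover the clique. The real problem is therefore to find how irregular the graph may be and how large the stars can then be made. Our main theorem answers both questions.

\begin{theorem}\label{thm:dec}
For every $\eps>0$ there is $\delta_0$ such that the following holds. A graph with minimum degree $\delta\ge\delta_0$ and maximum degree $\Delta$ has an $\calS_\ell$-decomposition for every positive integer
$$\ell\le(1-\eps)\,\frac{\delta}{\Delta-\delta+\log\delta}.$$
\end{theorem}

In particular, every $d$-regular graph decomposes into factors whose stars all have size at least $(1-o(1))d/\log d$. This is asymptotically optimal even for a single factor \cite{AW}.

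If the maximum degree is unrestricted, the natural substitute for a decomposition is a large collection of edge-disjoint factors.

\begin{theorem}\label{thm:pack}
There is $\ell_0$ such that, for all integers $\ell\ge\ell_0$ and $k\ge1$, every graph with minimum degree at least $(1+\ell^{-1/4})\,\ell\max\{k,\ell\}$ contains $k$ edge-disjoint $\calS_\ell$-factors.
\end{theorem}

Thus minimum degree $d$ gives $(1-o(1))\sqrt d$ edge-disjoint factors with stars of size $(1-o(1))\sqrt d$, where \cite{N} gives one (with a better lower order term). Both theorems are asymptotically sharp throughout their ranges.

\begin{theorem}\label{thm:lower}
\begin{enumerate}[(a)]
\item For every $\eps>0$ and all sufficiently large $\Delta\ge\delta$, some graph with minimum degree $\delta$ and maximum degree $\Delta$ has no $\calS_\ell$-decomposition with $\ell>(1+\eps)\delta/(\Delta-\delta+\log\delta)$.
\item If $\ell\ge2$, $k\ge1$ and $1\le d<\ell\max\{k,\ell-1\}$, then some graph with minimum degree $d$ does not contain $k$ edge-disjoint $\calS_\ell$-factors.
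\end{enumerate}
\end{theorem}

Consequently, the degree bounds guarantee a decomposition into stars of growing size precisely when $\delta\to\infty$ and $\Delta/\delta\to1$.

The closest earlier work concerns star arboricity. Algor and Alon \cite{AA} found $d$-regular graphs which need $d/2+\Omega(\log d)$ star forests to cover their edges, and Alon, McDiarmid and Reed \cite{AMR} showed that $d/2+O(\log d)$ always suffice (see also \cite{HSV}). These results allow small stars and isolated vertices. Theorem \ref{thm:pack} is a large-star counterpart of Gupta's theorem \cite{G} that minimum degree $k+1$ forces $k$ edge-disjoint $\calS_1$-factors. We do not know whether minimum degree exactly $k\ell$ suffices when $\ell\ge2$ and $k$ is large.

Section \ref{sec:pre} collects our tools. Theorems \ref{thm:dec}, \ref{thm:pack} and \ref{thm:lower} are proved in Sections \ref{sec:dec}, \ref{sec:pack} and \ref{sec:lower}, respectively. All graphs are finite and simple, and logarithms are natural.

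\section{Preliminaries}\label{sec:pre}

We use Chernoff's inequality for sums of independent bounded variables and for hypergeometric variables. We also need the following form of it. If $X$ is a sum of independent indicators with mean $\mu$, then both $\Pr[X\ge a]$ for $a\ge\mu$ and $\Pr[X\le a]$ for $0<a\le\mu$ are at most
\begin{equation}\label{eq:tail}
e^{-\mu}(e\mu/a)^a.
\end{equation}

The next lemma lets us apply many instances of Markov's inequality at once. It is an existential variant of the partial resampling theorem of Harris and Srinivasan \cite{HS}, and we give a direct proof.

\begin{lemma}\label{lem:markov}
Let $(Z_w)_{w\in W}$ be finitely many non-negative random variables, each determined by a specified subset of a common family of independent random choices. Write $w\sim w'$ if the corresponding subsets intersect. Suppose that $W$ is partitioned into groups $W_1,\dots,W_m$ and that
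$$\sum_{w\in W_i}\E Z_w\le\frac18\quad\text{for all }i,\qquad\sum_{w'\sim w}\E Z_{w'}\le\frac18\quad\text{for all }w.$$
Then with positive probability $\sum_{w\in W_i}Z_w<1$ for every $i$.
\end{lemma}

\begin{proof}
For $U\subseteq W$ let
$$\Psi(U):=\E\prod_{i=1}^m\max\Big\{0,\,1-\sum_{w\in U\cap W_i}Z_w\Big\}.$$
We prove by induction on $|U|$ that $\Psi(U\cup\{w\})\ge(1-2\E Z_w)\Psi(U)$ for $w\notin U$. As $\Psi(\emptyset)=1$, this gives $\Psi(W)>0$, which is the assertion.

Suppose $w\in W_i$, and obtain $U'$ from $U$ by deleting $W_i$ and all $w'\sim w$. Adding $w$ to $U$ lowers the $i$th factor by at most $Z_w$. The product of the other factors is at most the product defining $\Psi(U')$, which is independent of $Z_w$. Hence $\Psi(U)-\Psi(U\cup\{w\})\le\E Z_w\cdot\Psi(U')$. By induction,
$$\Psi(U)\ge\Psi(U')\prod_{w'\in U\setminus U'}(1-2\E Z_{w'})\ge\Psi(U')/2,$$
and the required inequality follows.
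\end{proof}

When each group is the indicator of one event, this is a form of the Lov\'asz Local Lemma: events of probability at most $p$, each sharing a random choice with at most $1/(8p)$ events, can all be avoided. We refer to this case as the \emph{Local Lemma}.

\begin{lemma}\label{lem:orient}
For each vertex $u$ of a graph, let $\mathcal F_u$ be a family of sets of edges at $u$. Suppose that every edge lies in at most $t$ of these sets in total. Then the graph has an orientation in which, for all $u$ and $F\in\mathcal F_u$, the number of edges of $F$ leaving $u$ differs from $|F|/2$ by at most $2t$.
\end{lemma}

\begin{proof}
Take any orientation and split each $F\in\mathcal F_u$ into the edges leaving $u$ and those entering $u$. Every edge lies in at most $t$ of the resulting sets. By the Beck--Fiala theorem \cite{BF}, some set of edges contains half of each of them, up to an error of at most $t$. Reverse these edges.
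\end{proof}

\begin{lemma}\label{lem:split}
For every $t\in\mathbb N$, the edges of a graph $G$ can be partitioned into $t$ spanning subgraphs, in each of which the degree of every vertex $v$ differs from $\deg_G(v)/t$ by at most $2$.
\end{lemma}

\begin{proof}
Orient $G$ arbitrarily. At each vertex, divide the outgoing edges into groups of size $t$ and at most one smaller group, and do the same with the incoming edges. The groups are the vertices of a bipartite graph of maximum degree at most $t$, whose edges are those of $G$. A proper $t$-edge-colouring of this graph gives the partition.
\end{proof}

A \emph{fractional matching} is a non-negative edge weighting in which every vertex has weighted degree at most $1$. It is \emph{perfect} if all weighted degrees equal $1$. The Birkhoff--von Neumann theorem can be stated as follows.

\begin{lemma}\label{lem:birk}
For every (perfect) fractional matching in a bipartite graph, there is a random (perfect) matching which contains each edge with probability equal to its weight.
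\end{lemma}

Finally, to treat stars of bounded size we use a special case of a theorem of Delcourt and Postle \cite{DP}.

\begin{lemma}\label{lem:DP}
Let $\eps>0$ and $t\in\mathbb N$, and let $D$ be sufficiently large. Consider a $3$-uniform hypergraph on $A\cup B$ in which every edge has exactly one vertex in $A$ and every two vertices lie in at most $t$ edges. If all degrees in $A$ are at least $(1+\eps)D$ and all degrees in $B$ are at most $D$, then some matching covers $A$.
\end{lemma}

\section{Proof of Theorem \ref{thm:dec}}\label{sec:dec}

We regard the factors as colours $1,\dots,k$ and start from a reduction which goes back to the work on star arboricity \cite{AMR}. Suppose that $G$ is oriented and that each vertex $v$ has a list $C(v)\subseteq[k]$ of size $k-\deg^+(v)$. These are the colours in which $v$ is to be a centre. For each vertex $u$, let $H_u$ be the bipartite graph with parts $N^+(u)$ and $[k]\setminus C(u)$ in which $v$ is adjacent to $c$ if $c\in C(v)$. Its two parts have the same size.

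Given a perfect matching $M_u$ in every $H_u$, give the arc $uv$ the colour matched to $v$ in $M_u$. Then every $u$ with $c\notin C(u)$ sends exactly one arc of colour $c$ and receives none, while every $v$ with $c\in C(v)$ sends none. So each colour class is a spanning star forest, and we have an $\calS_\ell$-decomposition provided that
\begin{equation}\label{eq:goal}
|\{u\in N^-(v):vc\in M_u\}|\ge\ell\qquad\text{for all }v\in V(G),\ c\in C(v).
\end{equation}

To see the main difficulty, let $G$ be $d$-regular. Stars of size $d/\log d$ require lists of size about $\frac12\log d$. If we fix a balanced orientation and then choose the lists at random, each $H_u$ has about $\sqrt d$ isolated vertices. The orientation must therefore depend on the lists, and it must still be almost exactly balanced. We achieve this by building most of each list from only $O(\sqrt{\log d})$ blocks of colours, so that Lemma \ref{lem:orient} applies. A few further random colours then correct the list sizes and make every $H_u$ expand. Expansion allows us to complete an almost uniform fractional matching to a perfect one, and rounding it gives \eqref{eq:goal}.

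\begin{lemma}\label{lem:main}
Let $0<\eta<1/100$, let $d$ be a sufficiently large real number, and let $0\le r\le3\eta^{-1}\log d$. Every graph $G$ whose degrees lie in $[d,d+r]$ has an $\calS_\ell$-decomposition with $\ell=(1-13\eta)d/(r+\log d)$.
\end{lemma}

\begin{proof}
Implicit constants may depend on $\eta$. Put $L:=\log d$ and $b:=\lceil\sqrt L\rceil$. Let $k$ be the least multiple of $b$ with $k\ge(d+r)/2+(1/2+2\eta)L$, and partition $[k]$ into $q:=k/b$ \emph{blocks} of size $b$, indexed by $[q]$. Set
$$\sigma:=k-\frac d2,\qquad s(v):=k-\frac{\deg(v)}2,\qquad m(v):=\Big\lfloor\frac{s(v)-L^{3/4}}b\Big\rfloor.$$
Then $m(v)=\Theta(\sqrt L)$ and
\begin{equation}\label{eq:sigma}
(1/2+2\eta)L\le s(v)\le\sigma\le(1+5\eta)(r+L)/2=O(L).
\end{equation}

\medskip\noindent
\textbf{Phase I: choosing the blocks.} Each vertex $v$ will receive a set $J(v)\subseteq[q]$ of size $m(v)$. Write $N_j(u):=\{v\in N(u):j\in J(v)\}$, and call the pair $(u,j)$ \emph{crowded} if $|N_j(u)|>2(1+\eta)\sigma$.

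\begin{claim}\label{cl:J}
For some $\gamma=\gamma(\eta)>0$, the sets $J(v)$ can be chosen so that the following hold.
\begin{enumerate}[({J}1)]
\item $\gamma L\le|N_j(u)|\le L^3$ for all $u$ and $j$.
\item For all $v$ and $j\in J(v)$, the pair $(u,j)$ is crowded for fewer than $\eta d$ neighbours $u$ of $v$.
\item For all $u$, $X\subseteq[q]$ and $Y\subseteq N(u)$ with $|X|+|Y|\le d/L^6$, we have $\sum_{v\in Y}|J(v)\cap X|\le4(|X|+|Y|)$.
\item $|J(u)\cap J(v)|\le10$ for every edge $uv$.
\end{enumerate}
\end{claim}

\begin{proof}
We sample in two rounds to reduce dependencies, an idea used for domatic partitions in \cite{FHKS}. Let $R:=\lceil L\rceil$. In the first round, each $v$ independently chooses a uniformly random set $K(v)\subseteq[q]$ of size $Rm(v)$. Any $i$ given indices all lie in $K(v)$ with probability at most $p^i$, where $p:=L^3/d$.

Let $n(u,j)$ count the $v\in N(u)$ with $j\in K(v)$. Its mean is $R\mu(u)$, where $\mu(u):=\sum_{v\in N(u)}bm(v)/k$. Since $\deg(u)/k=2+o(1)$, we get from \eqref{eq:sigma} that
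$$(1+4\eta-o(1))L\le\mu(u)\le(2+o(1))\sigma.$$
Say that $u$ \emph{fails} if $|n(u,j)-R\mu(u)|>L^{7/4}$ for some $j$, or if (J3) or (J4) is violated at $u$ with $K$ in place of $J$. The first possibility has probability at most $qe^{-\Omega(L^{3/2})}$. A violation of (J3) with $z:=|X|+|Y|$ needs $|X||Y|>4z$, so $z\ge17$. The probability of such a violation is at most
$$\sum_{17\le z\le d/L^6}\binom{\deg(u)+q}{z}\binom{z^2}{4z}p^{4z}\le\sum_z\Big(\frac{2ed}z(zp)^4\Big)^z\le\sum_z\Big(\frac{2ez}d\Big)^z=O(d^{-16}).$$
A violation of (J4) has probability at most $\deg(u)(|K(u)|p)^{11}\le d^{-9}$. Whether $u$ fails depends only on the choices at $u$ and its neighbours. By the Local Lemma, we can fix the sets $K(v)$ so that no vertex fails.

In the second round, each $v$ independently chooses a uniformly random set $J(v)\subseteq K(v)$ of size $m(v)$. Then (J3), (J4) and the upper bound in (J1) always hold. The variable $|N_j(u)|$ is binomial, with mean between $(1+3\eta)L$ and $(2+\eta)\sigma$. By \eqref{eq:tail}, for sufficiently small $\gamma>0$ and $\beta>0$ depending on $\eta$,
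$$\Pr[|N_j(u)|<\gamma L]\le d^{-1-2\eta},\qquad\Pr[(u,j)\text{ is crowded}]\le d^{-\beta}.$$

We apply Lemma \ref{lem:markov} with two kinds of groups. For each $(u,j)$, the indicator of $|N_j(u)|<\gamma L$ forms a group on its own. For each $v$ and $j\in K(v)$, the variables $\mathbf 1[(u,j)\text{ is crowded}]/(\eta d)$ with $u\in N(v)$ form a group. Each group has total expectation $o(1)$.

The variables concerning a pair $(u,j)$ are determined by the sets $J(v)$ with $v\in N(u)$ and $j\in K(v)$, and there are at most $L^3$ such $v$. These variables have total expectation at most $d^{-1-2\eta}+L^3d^{-1-\beta}/\eta$. Each set $J(v)$ affects at most $\deg(v)|K(v)|\le dL^2$ pairs. The second sum in Lemma \ref{lem:markov} is therefore at most
$$L^3\cdot dL^2\cdot\big(d^{-1-2\eta}+L^3d^{-1-\beta}/\eta\big)=o(1).$$
The lemma now gives (J1) and (J2).
\end{proof}

\noindent
\textbf{Phase II: orienting the edges and completing the lists.} Let $\mathcal F_u$ consist of the set of all edges at $u$ and, for each $j$, the set of edges from $u$ to $N_j(u)$. An edge $uv$ lies in $2+m(u)+m(v)=O(\sqrt L)$ of these sets. By Lemma \ref{lem:orient}, we can orient $G$ so that, for all $u$ and $j$,
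\begin{equation}\label{eq:half}
\deg^+(u)=\tfrac12\deg(u)+O(\sqrt L),\qquad|N_j(u)\cap N^+(u)|=\tfrac12|N_j(u)|+O(\sqrt L).
\end{equation}
Let $B(v)$ be the union of the blocks indexed by $J(v)$, and put
$$\tau(v):=k-\deg^+(v)-bm(v)=L^{3/4}+O(\sqrt L).$$
We take $C(v):=B(v)\cup T(v)$ for a suitable set $T(v)\subseteq[k]\setminus B(v)$ of size $\tau(v)$. Thus $|C(v)|=k-\deg^+(v)\le\sigma+O(\sqrt L)$, and the graphs $H_u$ are defined.

\begin{claim}\label{cl:T}
The sets $T(v)$ can be chosen so that the following hold for every $u$, where $n:=\deg^+(u)$.
\begin{enumerate}[({T}1)]
\item Each colour lies in $T(v)$ for at most $\eta\sigma$ neighbours $v$ of $u$.
\item If $H_u$ has no edge between $X\subseteq[k]\setminus C(u)$ and $Y\subseteq N^+(u)$, then $|X|\le\eta(n-|Y|)$ or $|Y|\le\eta(n-|X|)$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose the sets $T(v)$ independently and uniformly at random. The conditions at $u$ depend only on the choices at $u$ and its neighbours, so it suffices to show that they fail with probability $d^{-\omega(1)}$. The count in (T1) has mean $O(L^{3/4})$. By \eqref{eq:tail}, it exceeds $\eta\sigma$ with probability $e^{-\Omega(L\log L)}$.

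For (T2), condition on $T(u)$. Consider a pair $(X,Y)$ for which both inequalities fail, and let $z:=\min\{|X|,|Y|\}$. Then $z\ge1$. The larger set misses fewer than $z/\eta$ vertices of its part, and hence has size at least $\eta n/2$. We must show that there is an edge between $X$ and $Y$.

\smallskip
\emph{Case 1: $|X|=z\le d/L^7$.} Let $X^*$ index the blocks meeting $X$, so $z/b\le|X^*|\le z$. If there is no edge between $X$ and $Y$, then $N_j(u)\cap N^+(u)$ is contained in $N^+(u)\setminus Y$ for all $j\in X^*$. The latter set has size less than $z/\eta$. By (J1), \eqref{eq:half} and (J3),
$$\frac zb\cdot\frac{\gamma L}3\le4\Big(z+\frac z\eta\Big),$$
which is false for large $d$.

\smallskip
\emph{Case 2: $|Y|=z\le d/L^7$.} Let $X^*$ be the set of $j\notin J(u)$ whose block is disjoint from $X$. Then $b|X^*|\le\tau(u)+z/\eta$, so $|X^*|=O(zL^{1/4})$. If there is no edge between $X$ and $Y$, then $J(v)\setminus J(u)\subseteq X^*$ for all $v\in Y$. By (J4), $\sum_{v\in Y}|J(v)\cap X^*|=\Omega(z\sqrt L)$, which contradicts (J3).

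\smallskip
\emph{Case 3: $z>d/L^7$.} The number of pairs $(X,Y)$ with a given $z$ is at most
$$2\binom nz\sum_{i\le z/\eta}\binom ni\le2\Big(\frac{en}z\Big)^{z+z/\eta}=e^{O(z\log L)}.$$
The vertices $v\in Y$ independently satisfy $C(v)\cap X=\emptyset$, each with probability at most $(1-|X|/k)^{\tau(v)}$. Since $|X||Y|\ge z\eta n/2$, a given pair spans no edge with probability $e^{-\Omega(zL^{3/4})}$. A union bound completes the proof.
\end{proof}

\noindent
\textbf{Phase III: choosing the matchings.} Put $\theta:=(1-4\eta)/\sigma$. Let $vc$ be an edge of $H_u$, with $c$ in block $j$. Give it weight $0$ if $c\in B(v)$ and $(u,j)$ is crowded, and weight $\theta$ otherwise. The weighted degree of $v$ is at most $\theta|C(v)|\le1-\eta$. By \eqref{eq:half} and (T1), the weighted degree of $c$ is at most
$$\theta\big((1+\eta)\sigma+O(\sqrt L)+\eta\sigma\big)\le1-\eta.$$

We claim that these weights can be increased to a perfect fractional matching. For a vertex $x$ of $H_u$, let $f(x)\in[\eta,1]$ be $1$ minus its weighted degree, and extend $f$ additively to sets. The two parts have the same $f$-value. By the weighted form of Hall's theorem, it suffices to check that $f(X)\le f(N_{H_u}(X))$ for every set of colours $X$ in $H_u$. Apply (T2) with $Y:=N^+(u)\setminus N_{H_u}(X)$. The first alternative gives
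$$f(X)\le|X|\le\eta(n-|Y|)\le f(N_{H_u}(X)).$$
The second gives $f(Y)\le f\big(([k]\setminus C(u))\setminus X\big)$ in the same way, and taking complements turns this into the desired inequality.

Using Lemma \ref{lem:birk}, choose independent random perfect matchings $M_u$, each containing every edge of weight $\theta$ with probability at least $\theta$. Fix $v$ and $c\in C(v)$. By (J1) and (T1), at most $L^3+\eta\sigma$ neighbours $u$ of $v$ have $c\in C(u)$. By (J2), the edge $vc$ has weight $0$ in $H_u$ for fewer than $\eta d$ further in-neighbours $u$. So it has weight $\theta$ in $H_u$ for at least $(1-3\eta)d/2$ in-neighbours.

The left side of \eqref{eq:goal} is thus a sum of independent indicators with mean at least $(1-7\eta)d/(2\sigma)$. It falls below $(1-8\eta)d/(2\sigma)$ with probability $e^{-\Omega(d/L)}$, and this event shares a random choice with $O(d^2L)$ others. The Local Lemma and \eqref{eq:sigma} now give \eqref{eq:goal}.
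\end{proof}

When $\ell$ is bounded, the sizes of the stars are no longer concentrated. In this range, however, the graphs $H_u$ are dense, so we can build the stars first and complete the matchings afterwards.

\begin{lemma}\label{lem:small}
Let $0<\eps<1$ and $\ell\in\mathbb N$. Every graph with sufficiently large minimum degree $\delta$ and maximum degree $\Delta\le\delta+(1-\eps)\delta/\ell$ has an $\calS_\ell$-decomposition.
\end{lemma}

\begin{proof}
Implicit constants may depend on $\eps$ and $\ell$. Orient the graph so that $\deg^+(v)=\deg(v)/2+O(1)$ for all $v$. Let $k:=\lceil\Delta/2+\eps\delta/(4\ell)\rceil$ and $s(v):=k-\deg^+(v)$. Then $k$, $s(v)$ and $\deg^\pm(v)$ are all $\Theta(\delta)$. Moreover, $s(v)\le(1-\eps/2)\delta/(2\ell)+O(1)$, so
\begin{equation}\label{eq:ratio}
\deg^-(v)\ge(1+\eps/2)\,\ell\,s(v).
\end{equation}

Put $\eta:=\eps/10$ and make the following independent choices. Let $C(v)$ be a uniformly random subset of $[k]$ of size $s(v)$. \emph{Reserve} each arc $uv$ and each pair $(u,c)$ with probability $\eta$; we identify these with the vertices $v$ and $c$ of $H_u$. For each arc $uv$, colour $c$ and $i\in[\ell]$, toss a coin with success probability
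$$p(u,v):=\frac{\kappa k^2}{s(v)\deg^+(u)},$$
where the constant $\kappa>0$ is small enough that $p(u,v)\le1$.

Let $A$ be the set of triples $(v,c,i)$ with $c\in C(v)$ and $i\in[\ell]$. Let $B$ consist of the unreserved arcs and the unreserved pairs $(u,c)$ with $c\notin C(u)$. Form a hypergraph on $A\cup B$ in which three vertices $(v,c,i)$, $uv$ and $(u,c)$ form an edge if the corresponding coin succeeded. Any two vertices lie in at most $\ell$ edges. Put $D:=(1-\eta)\ell\kappa k$. Conditional on being a vertex, an arc $uv$ and a pair $(u,c)$ have expected degrees
$$(1-\eta)\ell\,p(u,v)\frac{s(v)\deg^+(u)}k=D\qquad\text{and}\qquad\sum_{v\in N^+(u)}(1-\eta)\ell\,p(u,v)\frac{s(v)}k=D,$$
respectively. By \eqref{eq:ratio}, a triple $(v,c,i)$ has expected degree
$$\sum_{u\in N^-(v)}(1-\eta)^2p(u,v)\frac{\deg^+(u)}k=(1-\eta)^2\kappa k\,\frac{\deg^-(v)}{s(v)}\ge(1+\eps/3)D.$$

For a sufficiently small constant $\alpha>0$, we can arrange that
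\begin{enumerate}[(i)]
\item all degrees in $B$ are at most $(1+\eps/20)D$, and all degrees in $A$ are at least $(1+\eps/4)D$;
\item every vertex of every $H_u$ has at least $\alpha k$ reserved neighbours;
\item in every $H_u$, any two sets of size at least $\alpha k$ in opposite parts are joined by an edge.
\end{enumerate}
Indeed, each instance of (i) or (ii) fails with probability $e^{-\Omega(\delta)}$ by Chernoff's inequality. (For an arc $uv$, first expose $C(v)\setminus C(u)$, whose size is hypergeometric.) A list $C(v)$ avoids a given set of $\alpha k$ colours with probability $e^{-\Omega(k)}$, so (iii) fails at $u$ with probability at most $4^ke^{-\Omega(k^2)}$. Each of these events shares a random choice with $\delta^{O(1)}$ others, and the Local Lemma applies.

By (i) and Lemma \ref{lem:DP}, some matching of the hypergraph covers $A$. It defines matchings $M_u$ in the graphs $H_u$ which satisfy \eqref{eq:goal} and avoid all reserved vertices. By (ii), the balanced bipartite graph $H_u-V(M_u)$ has minimum degree at least $\alpha k$. If it failed Hall's condition, it would contain two sets of size greater than $\alpha k$, in opposite parts, with no edge between them. This contradicts (iii), so each $M_u$ extends to a perfect matching.
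\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Assume $\eps<1/10$, and put $\eta:=\eps/15$ and $r:=\Delta-\delta$. If $r\le\eta^{-1}\log\delta$, apply Lemma \ref{lem:main} with $d=\delta$. Otherwise let $g:=\delta/r$, so that $\ell\le(1-\eps)g$. Let $g_0=g_0(\eps)$ be a large constant. If $g\le g_0$, then $\ell$ has boundedly many possible values and Lemma \ref{lem:small} applies.

Suppose that $g>g_0$. Let $t:=\lfloor\eta r/\log g\rfloor$, which is positive as $g\le\delta$, and let $\rho:=r/t$. Then $\log g\le\eta\rho\le2\log g$. Lemma \ref{lem:split} partitions the graph into $t$ spanning subgraphs with degrees in $[d,d+\rho+4]$, where $d:=g\rho-2$. As $g\to\infty$ we have $\log d=(1+o(1))\log g$. Hence Lemma \ref{lem:main} applies to each subgraph, and it gives stars of size at least
$$(1-13\eta)\frac{g\rho-2}{\rho+4+\log d}\ge(1-15\eta)g\ge\ell.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:pack}}\label{sec:pack}

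Throughout this section $\ell$ is large and $\xi:=\ell^{-1/4}/20$. We follow the two-phase strategy of Nenadov \cite{N}: most vertices are covered from randomly chosen centres, and the rest by a bipartite argument. The new point is that the bipartite argument can serve all $k$ factors at once, at almost no extra cost when $k$ is close to $\ell$. The maximality step in the next proof is adapted from \cite[Lemma 3.1]{N}.

\begin{lemma}\label{lem:bip}
Let $\ell\le k\le2\ell$, and consider a bipartite graph with parts $A$ and $W$ and maximum degree at most $\ell^3$. For each $c\in[k]$, let $A_c\subseteq A$ and let $G_c$ be a subgraph on $A_c\cup W$ in which every vertex of $A_c$ has degree at least $(1+4\xi)k\ell$. Then there are pairwise edge-disjoint $\calS_\ell$-packings $F_c\subseteq G_c$ such that $F_c$ covers $A_c$.
\end{lemma}

\begin{proof}
Choose edge-disjoint $\calS_\ell$-packings $F'_c\subseteq G_c$, with all centres in $W$, whose total number of edges is maximum. Let $A'_c:=A_c\setminus V(F'_c)$, and let $G'_c$ consist of the edges of $G_c$ which meet $A'_c$ and lie in none of the packings. Each $a\in A$ is on at most one edge of each packing, so every $a\in A'_c$ has degree at least $(1+4\xi)k\ell-k$ in $G'_c$. By maximality, the centres of $F'_c$ have no edges in $G'_c$, and all other vertices of $W$ have fewer than $\ell$.

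For $w\in W$, form a bipartite graph between $N(w)$ and $[k]$ by joining $a$ to $c$ if $aw\in G'_c$. Its maximum degree is at most $k$, so the constant weight $1/k$ is a fractional matching. Choose a random matching as in Lemma \ref{lem:birk}, independently for each $w$, and give the edge $aw$ colour $c$ if $ac$ is chosen. Every edge gets at most one colour, and every $w$ meets each colour at most once.

For $a\in A'_c$, the number of edges of colour $c$ at $a$ is a sum of independent indicators with mean at least $(1+4\xi)\ell-1\ge(1+3\xi)\ell$. It is less than $\ell$ with probability $e^{-\Omega(\sqrt\ell)}$, and this event shares a random choice with at most $k\ell^6$ others. By the Local Lemma, we may assume that none of these events occurs. The edges of colour $c$ then form an $\calS_\ell$-packing with set of centres $A'_c$. It is vertex-disjoint from $F'_c$, and we let $F_c$ be the union of the two.
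\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pack}]
We may assume $k\ge\ell$. Let $t:=\lfloor k/\ell\rfloor$ and $k':=\lceil k/t\rceil$, so that $\ell\le k'\le2\ell$. Lemma \ref{lem:split} gives $t$ edge-disjoint spanning subgraphs of minimum degree at least
$$(1+20\xi)\ell(k'-1)-2\ge(1+10\xi)k'\ell.$$
It therefore suffices to find $k$ edge-disjoint $\calS_\ell$-factors when $\ell\le k\le2\ell$ and $G$ has minimum degree at least $d:=\lceil(1+10\xi)k\ell\rceil$.

Let $D$ be the set of vertices of degree exactly $d$. After deleting edges, we may assume that every edge meets $D$. Writing $\deg(v,X)$ for $|N(v)\cap X|$, define
$$P:=\{v:\deg(v,D)\ge d/2\},\qquad W:=V(G)\setminus P,\qquad A:=\{v:\deg(v,P)<\xi d\}.$$
Every vertex outside $D$ lies in $P$. Hence $W\subseteq D$, and each vertex of $W$ has more than $d/2$ neighbours in $P$, so $A\subseteq P$. For $x\notin A$, fix a set $\Gamma(x)\subseteq N(x)\cap P$ of size $\lceil\xi d\rceil$. For $a\in A$, fix a set $\Gamma(a)\subseteq N(a)\cap W$ of size $\lceil(1-\xi)d\rceil$.

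To control the vertices of large degree, partition the neighbourhood of each $z\in P$ into \emph{bundles} of size in $[d,2d)$. Every bundle contains at least $d/2$ vertices of $D$, and a vertex of $P\cap D$ has just one bundle.

\medskip\noindent
\textbf{Phase I: centres for the vertices outside $A$.} Put $\rho:=\xi/(20\ell)$ and make the following independent choices.
\begin{itemize}
\item Each bundle receives at most one colour, taking each $c\in[k]$ with probability $\rho$.
\item Each edge is oriented in either direction with probability $\xi$, and is left \emph{free} with probability $1-2\xi$.
\item Each pair $(x,c)\in D\times[k]$ is \emph{reserved} with probability $\xi$.
\end{itemize}
Let $Z_c\subseteq P$ be the set of vertices which have a bundle of colour $c$. An arc from $x$ to $z\in P$ is a \emph{$c$-arc} if the bundle of $z$ containing $x$ has colour $c$. We claim that with positive probability the following hold for every $c$.
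\begin{enumerate}[(i)]
\item Every $x\notin A$ sends a $c$-arc to $\Gamma(x)$.
\item Every $x\in D$ sends at most $2\xi\rho d$ $c$-arcs.
\item Every bundle of every $z\in P$ contains at least $\xi^2d/4$ vertices $x\in D\setminus Z_c$ such that $x$ sends an arc to $z$ and $(x,c)$ is reserved.
\item For every $a\in A$, at least $(1-5\xi)d$ vertices $w\in\Gamma(a)$ are such that $aw$ is free and $(w,c)$ is not reserved.
\end{enumerate}
The four counts are sums of independent indicators. Their means are, in order, at least $\xi^2\rho d=\Omega(\ell^{1/4})$, at most $\xi\rho d$, at least $(1-\rho)\xi^2d/2$, and at least $(1-4\xi)d$. So each instance fails with probability $e^{-\Omega(\ell^{1/4})}$. Each instance depends on $O(d)$ choices, and each choice affects $O(kd)$ instances. As $d=O(\ell^2)$, the Local Lemma proves the claim.

Fix $c$, and consider the $c$-arcs which start at vertices $x\in D\setminus Z_c$ with $(x,c)$ reserved. By (iii), each $z\in Z_c$ receives at least $\xi^2d/4$ of them. By (ii), each $x$ sends at most $\xi^2d/(10\ell)$. By Hall's theorem, these arcs contain an $\calS_\ell$-packing $M_c$ whose set of centres is $Z_c$.

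\medskip\noindent
\textbf{Phase II: covering $A$.} Let $A_c:=A\setminus V(M_c)$. Let $G_c$ consist of the free edges $aw$ such that $a\in A_c$, $w\in\Gamma(a)$ and $(w,c)$ is not reserved. No edge of $G_c$ meets $V(M_c)$. By (iv), every vertex of $A_c$ has degree at least $(1-5\xi)d\ge(1+4\xi)k\ell$ in $G_c$, and the union of the graphs $G_c$ has maximum degree at most $d$. Lemma \ref{lem:bip} gives edge-disjoint packings $F_c\subseteq G_c$ covering $A_c$.

Now $M_c\cup F_c$ is an $\calS_\ell$-packing which covers $A$. By (i), every uncovered vertex can be attached to a centre of $M_c$ by a $c$-arc, and this produces an $\calS_\ell$-factor. The factor uses only $c$-arcs and the free edges of $F_c$. An edge is a $c$-arc for at most one $c$, so the $k$ factors are edge-disjoint.
\end{proof}

\section{The lower-bound constructions}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
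(a) Let $c:=1/(1+\eps)$. For large $\Delta$, there is a $\Delta$-regular graph $G_1$, say on $n$ vertices, in which every dominating set has size at least $cn(\log\Delta)/\Delta$. A random regular graph has this property \cite[Section 2]{AW}. Let $G$ be the disjoint union of $G_1$ and $K_{\delta+1}$, and suppose that $G$ decomposes into $k$ $\calS_\ell$-factors.

The centres of a factor form a dominating set, so each factor has at most $n(1-c(\log\Delta)/\Delta)$ edges in $G_1$. Since the factors cover all $n\Delta/2$ edges of $G_1$, we get $2k\ge\Delta+c\log\Delta$. On the other hand, each factor has at least $(\delta+1)\ell/(\ell+1)$ edges in $K_{\delta+1}$, which gives $2k\le\delta+\delta/\ell$. Therefore
$$\delta/\ell\ge\Delta-\delta+c\log\Delta\ge c(\Delta-\delta+\log\delta),$$
as required.

(b) We adapt the construction in \cite{N}. Take $kd+1$ disjoint copies of $K_{\ell-1,d}$. Let $A$ be the union of their parts of size $\ell-1$, and $B$ the union of their parts of size $d$. Add a set $C$ of $d$ new vertices, each adjacent to all of $B$. The resulting graph has minimum degree $d$.

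Suppose that it contains $k$ edge-disjoint $\calS_\ell$-factors. A vertex of $B$ has only $\ell-1$ neighbours in $A$, so each star centred in $B$ uses a vertex of $C$. Altogether the factors contain at most $kd$ such stars. Hence in some copy of $K_{\ell-1,d}$ no vertex of $B$ is ever a centre, and the $\ell-1$ vertices of $A$ in that copy are centres in every factor. Their stars in one factor are vertex-disjoint, so $d\ge\ell(\ell-1)$. The $k$ stars centred at any one of them are edge-disjoint, so $d\ge k\ell$. This contradicts the assumption on $d$.
\end{proof}

\end{document}
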